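\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\numberwithin{equation}{section}

\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Dn}{\Delta_n}
\newcommand{\lab}{\lambda}
\newcommand{\e}{\varepsilon}

\title{A short proof of the almost sure convergence in distribution\\
of the functional increments of the uniform empirical process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Varron proved that, for almost every uniform sample on $[0,1]^d$, the normalised
increment of size $a_n$ of the empirical process, taken at a Lebesgue distributed
location, converges in distribution to the Wiener sheet. We derive this theorem
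from the bounded differences inequality and the classical theorem of Donsker.
The proof uses no Poissonisation, subsequence or blocking argument. It also
weakens the hypotheses to $na_n^d\to\infty$ and $a_n^d\log n\to0$, with no
monotonicity.
\end{abstract}

\section{Introduction and statement of results}

A theorem of Wschebor \cite{Wschebor} says that one Brownian path is enough to
recover the normal law: for almost every path, the distribution of
$u\mapsto\e^{-1/2}(\mathbf W(u+\e)-\mathbf W(u))$ under Lebesgue measure on
$[0,1]$ tends to $\mathcal N(0,1)$ as $\e\to0$. Other processes were treated by
Aza\"is and Wschebor \cite{AzaisW}, and large deviations by Le\'on and Rouault
\cite{LeonR}. Varron \cite[Theorem 1]{Varron} obtained a functional counterpart
for the multivariate uniform empirical process. That result is the subject of
this note.

The proof in \cite{Varron} starts from a variance bound, obtained through the
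Poissonisation lemma of Gin\'e, Mason and Zaitsev \cite{GineMZ}. This bound is
applied along a subsequence, once to characteristic functions and once to
oscillation moduli. The gaps in the subsequence are then filled by means of the
maximal inequality of Montgomery-Smith \cite{Montgomery} and a bracketing
estimate. The extension to classes of functions in \cite{Varron2} also proceeds
by Poissonisation along a subsequence. We show that a single exponential
inequality can replace all of these steps. As by-products:
\begin{itemize}
\item the monotonicity assumptions disappear, and larger increments are allowed;
\item the location may range over any Borel set of positive measure.
\end{itemize}

We first fix the notation. Let $T:=[0,1]^d$, let $\lab$ be Lebesgue measure, and
let $\lab^*$ and $\lab_*$ be the associated outer and inner measures. For
$s,t\in\RRR^d$ and $a\in\RRR$, the box with corners $s$ and $t$ is written
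$[s,t]$, the coordinatewise minimum is $s\wedge t$, and $s+a$ stands for
$s+(a,\ldots,a)$. Put $v(t):=\lab([0,t])$ for $t\in T$. The space $\ell^\infty(T)$
of bounded functions on $T$ carries the supremum norm $\|\cdot\|$, and $C(T)$ is
its subspace of continuous functions. The Wiener sheet $W$ is the centred
Gaussian process with paths in $C(T)$ and covariance $v(s\wedge t)$.

Let $U_1,U_2,\ldots$ be independent and uniform on $T$, and let $a_n\in(0,1]$.
The increment at the location $u\in T$ is the element $\Dn(u)$ of
$\ell^\infty(T)$ given by
\[
\Dn(u)(t):=\frac{1}{\sqrt{na_n^d}}\sum_{i=1}^n
\Big(\ind_{[u,u+a_nt]}(U_i)-a_n^d\,v(t)\Big),\qquad t\in T.
\]

\begin{theo}\label{main}
Suppose that
\begin{equation}\label{hyp}
na_n^d\to\infty\qquad\text{and}\qquad a_n^d\log n\to0 .
\end{equation}
Then there is an event of probability one on which the following hold for every
Borel set $I\subset T$ with $\lab(I)>0$.
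\begin{enumerate}
\item[(i)] For every closed $F\subset\ell^\infty(T)$,
\[
\limsup_{n\to\infty}\frac{\lab^*(\{u\in I:\Dn(u)\in F\})}{\lab(I)}\le\PPP(W\in F).
\]
\item[(ii)] For every open $O\subset\ell^\infty(T)$,
\[
\liminf_{n\to\infty}\frac{\lab_*(\{u\in I:\Dn(u)\in O\})}{\lab(I)}\ge\PPP(W\in O).
\]
\end{enumerate}
\end{theo}

Theorem 1 of \cite{Varron} gives these conclusions for hypercubes
$I\subset[0,1-\delta]^d$, $\delta>0$, under the assumptions
\[
a_n\downarrow0,\qquad na_n^d\uparrow\infty,\qquad
\liminf_{n\to\infty}\frac{\log(1/a_n)}{\log\log n}>1 .
\]
The last of these gives $a_n\le(\log n)^{-1-\eta}$ for some $\eta>0$ and all
large $n$, so (\ref{hyp}) holds and Theorem \ref{main} contains that result.
For $a_n=(\log n)^{-\theta}$, the requirement $\theta>1$ becomes $\theta>1/d$.
The statement in \cite{Varron} is phrased in a space of distribution functions
with the supremum norm. This makes no difference: Theorem \ref{main} passes to
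any subspace of $\ell^\infty(T)$ that carries $W$ and the $\Dn(u)$, since the open
and closed sets of a subspace are traces of open and closed sets.

The paper \cite{Varron} also contains two laws of the iterated logarithm, valid
at almost every location. They play no part in Theorem \ref{main}, but we record
a short reduction for them. For a nonempty compact $K\subset C(T)$, write
$f_n\leadsto K$ when $\inf_{g\in K}\|f_n-g\|\to0$ and
$\liminf_n\|f_n-g\|=0$ for every $g\in K$.

\begin{propo}\label{transfer}
Suppose that $a_n\to0$. Let $(\beta_n)$ and $(\gamma_n)$ be real sequences, and
put $X_n(u):=\beta_n\Dn(u)+\gamma_nv$. For every nonempty compact $K\subset C(T)$,
\[
\EEE\,\lab\big(\{u\in T:X_n(u)\leadsto K\}\big)=\PPP\big(X_n(0)\leadsto K\big).
\]
\end{propo}

Theorems 2 and 3 of \cite{Varron} assert, for two choices of
$(\beta_n,\gamma_n,K)$, that the left side equals one. They are therefore
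equivalent to the corresponding laws at a single point. Such laws were
established by Mason \cite{Mason} and by Deheuvels and Mason
\cite{DM90,DM94,DM95}, and we do not reprove them.

Our proof of Theorem \ref{main} rests on two observations about
$\int_I\phi(\Dn(u))\,du$, where $\phi$ is bounded and Lipschitz.
\begin{itemize}
\item One sample point moves $\Dn(u)$ only slightly, and only for a small set of
locations $u$. The integral is therefore exponentially concentrated
(\S\ref{tool}).
\item Its expectation involves one location at a time, so its limit can be found
from Donsker's theorem (\S\ref{proofmain}).
\end{itemize}
The first observation adapts an idea of Devroye \cite{Devroye87,Devroye91}, who
controlled the $L_1$ error of a kernel density estimator by changing one sample
point at a time. Mason, Nadaraya and Sokhadze \cite{MNS} used the same method for
integral functionals of a density. The remaining devices are standard, and are
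credited where they occur. We have not found the method applied to Varron's
theorem before. Proposition \ref{transfer} is proved in \S\ref{prooftransfer}.

\section{A concentration tool}\label{tool}

We use the bounded differences inequality in the following form.

\begin{fact}[McDiarmid \cite{McDiarmid}]\label{mcd}
Let $Z$ be a real measurable function of $n$ independent random variables.
Suppose that changing any one of its arguments changes its value by at most
$c>0$. Then, for every $\e>0$,
\[
\PPP\big(|Z-\EEE Z|\ge\e\big)\le2\exp\Big(-\frac{2\e^2}{nc^2}\Big).
\]
\end{fact}

Fix a countable dense subset $Q$ of $C(T)$. Let $\Phi$ be the countable family of
functions on $\ell^\infty(T)$ of the form
\begin{equation}\label{test}
\phi(f)=\max_{1\le j\le m}\min\Big\{1,\;m\big(r_j-\|f-g_j\|\big)^+\Big\},
\end{equation}
where $m\ge1$, $g_1,\ldots,g_m\in Q$, and $r_1,\ldots,r_m$ are positive
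rationals. The function (\ref{test}) takes values in $[0,1]$ and is
$m$-Lipschitz.

This choice also settles measurability. Every process in this note has paths $f$
such that $f(t_k)\to f(t)$ whenever $t_k\downarrow t$ coordinatewise. For such
$f$ and for $g\in C(T)$, the norm $\|f-g\|$ is a supremum over the rational points
of $T$. In particular, $\phi(\Dn(u))$ is a Borel function of
$(u,U_1,\ldots,U_n)$ for every $\phi\in\Phi$.

\begin{propo}\label{conc}
Let $\phi\in\Phi$ be $L$-Lipschitz, let $I\subset T$ be Borel, and put
$Z_n:=\int_I\phi(\Dn(u))\,du$. Then, for all $n\ge1$ and $\e>0$,
\begin{equation}\label{bound}
\PPP\big(|Z_n-\EEE Z_n|\ge\e\big)\le2\exp\Big(-\frac{\e^2}{2L^2a_n^d}\Big).
\end{equation}
\end{propo}

\noindent\textbf{Proof:}
Move one sample point from $x$ to $y$. Then $\Dn(u)(t)$ changes by
\[
\frac{\ind_{[u,u+a_nt]}(y)-\ind_{[u,u+a_nt]}(x)}{\sqrt{na_n^d}} .
\]
This is at most $(na_n^d)^{-1/2}$ in absolute value. It vanishes for all $t\in T$
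unless $u$ belongs to $[x-a_n,x]\cup[y-a_n,y]$, a set of measure at most
$2a_n^d$. Hence $Z_n$ changes by at most
\[
c:=2a_n^d\cdot\frac{L}{\sqrt{na_n^d}} .
\]
Since $nc^2=4L^2a_n^d$, Fact \ref{mcd} gives (\ref{bound}). \hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{proofmain}

Write $\alpha_k(t):=k^{-1/2}\sum_{i=1}^k(\ind_{[0,t]}(U_i)-v(t))$ for the ordinary
uniform empirical process, with $\alpha_0:=0$. The only result on empirical
processes that we need is Donsker's theorem in dimension $d$.

\begin{fact}[Dudley \cite{Dudley}; see also {\cite[\S2.5]{VW}}]\label{donsker}
There is a centred Gaussian process $B$ with paths in $C(T)$ and covariance
$v(s\wedge t)-v(s)v(t)$ such that $\EEE\psi(\alpha_k)\to\EEE\psi(B)$ for every
bounded continuous $\psi:\ell^\infty(T)\to\RRR$ for which the $\psi(\alpha_k)$
are measurable. In particular, $\|\alpha_k\|$ is bounded in probability.
\end{fact}

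If $\xi$ is standard normal and independent of $B$, then $B+\xi v$ has covariance
$v(s\wedge t)$, and so is a Wiener sheet. The proof now takes three steps.

\medskip
\noindent\textbf{Step 1: the limit of the expectations}

\noindent
Fix an $L$-Lipschitz $\phi\in\Phi$ and a point $u\in[0,1)^d$. We claim that
\begin{equation}\label{mean}
\EEE\phi(\Dn(u))\to\EEE\phi(W).
\end{equation}
As is customary for local empirical processes (see, e.g., \cite{EinmahlM}), we
condition on the number of points in the window. By (\ref{hyp}) we have
$a_n\to0$ and $\mu_n:=na_n^d\to\infty$. Take $n$ so large that
$[u,u+a_n]\subset T$. The number $N_n$ of indices $i\le n$ with
$U_i\in[u,u+a_n]$ is then binomial with parameters $n$ and $a_n^d$. By the central
limit theorem, $\xi_n:=(N_n-\mu_n)/\sqrt{\mu_n}$ converges in distribution to
$\xi$.

Given $N_n=k$, the $k$ rescaled points $(U_i-u)/a_n$ coming from the window are
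independent and uniform on $T$. The conditional law of $\Dn(u)$ is thus the law of
$\sqrt{k/\mu_n}\,\alpha_k+\mu_n^{-1/2}(k-\mu_n)v$. It follows that
$\EEE\phi(\Dn(u))=\EEE h_n(\xi_n)$, where, for each possible value $x$ of $\xi_n$,
\[
h_n(x):=\EEE\phi\big(\sqrt{k/\mu_n}\,\alpha_k+xv\big)
\quad\text{with }k=\mu_n+x\sqrt{\mu_n}.
\]
Suppose that such values $x_n$ converge to some $x\in\RRR$. The corresponding
integers $k_n$ tend to infinity and $s_n:=\sqrt{k_n/\mu_n}\to1$. Hence
\[
\big|h_n(x_n)-\EEE\phi(\alpha_{k_n}+xv)\big|
\le\EEE\min\big\{1,\;L|s_n-1|\,\|\alpha_{k_n}\|+L|x_n-x|\big\}\to0,
\]
and Fact \ref{donsker} gives $h_n(x_n)\to h(x):=\EEE\phi(B+xv)$. By Skorokhod's
representation on the real line, there are copies of the $\xi_n$ that converge
almost surely to a copy of $\xi$. Bounded convergence now yields
\[
\EEE h_n(\xi_n)\to\EEE h(\xi)=\EEE\phi(B+\xi v)=\EEE\phi(W),
\]
which is (\ref{mean}).

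\medskip
\noindent\textbf{Step 2: almost sure convergence of the integrals}

\noindent
Fix $\phi\in\Phi$ and a Borel set $I\subset T$, and let $Z_n$ be as in
Proposition \ref{conc}. Fubini's theorem, (\ref{mean}) and bounded convergence
give $\EEE Z_n\to\lab(I)\,\EEE\phi(W)$. Since $a_n^d\log n\to0$, for each $\e>0$
the right side of (\ref{bound}) is at most $2n^{-2}$ for all large $n$. By the
Borel--Cantelli lemma we have, almost surely,
\begin{equation}\label{as}
\int_I\phi(\Dn(u))\,du\to\lab(I)\,\EEE\phi(W).
\end{equation}

Let $\mathcal J$ be the countable family of finite unions of boxes in $T$ with
rational corners. There is an event $\Omega_0$ of probability one on which
(\ref{as}) holds for all $\phi\in\Phi$ and all $I\in\mathcal J$. Replacing a Borel
set $I$ by $J\in\mathcal J$ changes each side of (\ref{as}) by at most
$\lab(I\triangle J)$, and $J$ can be chosen to make this arbitrarily small. So, on
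$\Omega_0$, (\ref{as}) holds for all $\phi\in\Phi$ and all Borel $I\subset T$.

\medskip
\noindent\textbf{Step 3: open and closed sets}

\noindent
We finish with the usual argument for a countable family of test functions (see
\cite{Varadarajan} and \cite[\S1.12]{VW}). Work on $\Omega_0$, and let $O$ be open.
If $O$ does not meet $C(T)$, then $\PPP(W\in O)=0$ and (ii) is trivial. Otherwise,
list as $(g_j,r_j)_{j\ge1}$ all pairs with $g_j\in Q$ and $r_j$ a positive rational
for which the ball $\{f\in\ell^\infty(T):\|f-g_j\|<r_j\}$ lies in $O$. These balls
cover $O\cap C(T)$, because $Q$ is dense in $C(T)$.

Let $\phi_m$ be the function (\ref{test}) built from the first $m$ pairs. Then
$\phi_m\le\ind_O$, and $\phi_m\to\ind_O$ pointwise on $C(T)$. The set
$\{u\in I:\phi_m(\Dn(u))>0\}$ is a Borel subset of $\{u\in I:\Dn(u)\in O\}$, so
(\ref{as}) gives
\[
\liminf_{n\to\infty}\lab_*\big(\{u\in I:\Dn(u)\in O\}\big)
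\ge\lim_{n\to\infty}\int_I\phi_m(\Dn(u))\,du=\lab(I)\,\EEE\phi_m(W).
\]
Since $W$ has continuous paths, $\EEE\phi_m(W)\to\PPP(W\in O)$ as $m\to\infty$.
This proves (ii). Assertion (i) follows by applying (ii) to the complement of $F$,
because $\lab^*(A)=\lab(I)-\lab_*(I\setminus A)$ for every $A\subset I$.
\hfill$\Box$

\medskip
\noindent\textbf{Remark:} The proof never compares two sample sizes. This is why
no monotonicity is needed. For the same reason, Theorem \ref{main} remains true
when $\Dn$ is computed from the $n$th row of a triangular array, each row being an
independent uniform sample, whatever the dependence between the rows.

\section{Proof of Proposition \ref{transfer}}\label{prooftransfer}

We follow the familiar argument by which the Brownian law of the iterated
logarithm is carried from one time to almost all times. In the definition of
$\leadsto$, the set $K$ may be replaced by a countable dense subset. By the
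measurability observation of \S\ref{tool}, the set of pairs $(\omega,u)$ for which
$X_n(u)\leadsto K$ is therefore jointly measurable.

We may assume that every $U_i$ lies in $[0,1)^d$. Fix $u\in[0,1)^d$, and let $U_i'$
be $U_i-u$ reduced modulo $1$ in each coordinate. The $U_i'$ are again independent
and uniform. As soon as $u+a_n\in[0,1)^d$, we have, for all $i$ and all $t\in T$,
\[
U_i\in[u,u+a_nt]\iff U_i'\in[0,a_nt].
\]
So, apart from finitely many terms, the sequence $X_n(u)$ coincides with the
sequence $X_n(0)$ computed from $(U_i')$. Hence
$\PPP(X_n(u)\leadsto K)=\PPP(X_n(0)\leadsto K)$. Integrating over $u$ and applying
Fubini's theorem gives the result. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AzaisW}
J.-M. Aza\"is and M. Wschebor.
Almost sure oscillation of certain random processes.
\emph{Bernoulli}, 2:257--270, 1996.

\bibitem{DM90}
P. Deheuvels and D.M. Mason.
Nonstandard functional laws of the iterated logarithm for tail empirical and
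quantile processes.
\emph{Ann. Probab.}, 18:1693--1722, 1990.

\bibitem{DM94}
P. Deheuvels and D.M. Mason.
Functional laws of the iterated logarithm for local empirical processes indexed by
sets.
\emph{Ann. Probab.}, 22:1619--1661, 1994.

\bibitem{DM95}
P. Deheuvels and D.M. Mason.
Nonstandard local empirical processes indexed by sets.
\emph{J. Statist. Plann. Inference}, 45:91--112, 1995.

\bibitem{Devroye87}
L. Devroye.
An application of the Efron--Stein inequality in density estimation.
\emph{Ann. Statist.}, 15:1317--1320, 1987.

\bibitem{Devroye91}
L. Devroye.
Exponential inequalities in nonparametric estimation.
In \emph{Nonparametric Functional Estimation and Related Topics}, pages 31--44.
Kluwer, 1991.

\bibitem{Dudley}
R.M. Dudley.
Weak convergence of probabilities on nonseparable metric spaces and empirical
measures on Euclidean spaces.
\emph{Illinois J. Math.}, 10:109--126, 1966.

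\bibitem{EinmahlM}
U. Einmahl and D.M. Mason.
Gaussian approximation of local empirical processes indexed by functions.
\emph{Probab. Theory Related Fields}, 107:283--311, 1997.

\bibitem{GineMZ}
E. Gin\'e, D.M. Mason and A.Yu. Zaitsev.
The $L_1$-norm density estimator process.
\emph{Ann. Probab.}, 31:719--768, 2003.

\bibitem{LeonR}
J.R. Le\'on and A. Rouault.
Large deviations and Wschebor's theorems.
arXiv:1904.01255, 2019.

\bibitem{Mason}
D.M. Mason.
A strong invariance theorem for the tail empirical process.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 24:491--506, 1988.

\bibitem{MNS}
D.M. Mason, E. Nadaraya and G. Sokhadze.
Integral functionals of the density.
\emph{Inst. Math. Stat. Collect.}, 7:153--168, 2010.

\bibitem{McDiarmid}
C. McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, pages 148--188.
Cambridge University Press, 1989.

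\bibitem{Montgomery}
S.J. Montgomery-Smith.
Comparison of sums of independent identically distributed random vectors.
\emph{Probab. Math. Statist.}, 14:281--285, 1993.

\bibitem{VW}
A.W. van der Vaart and J.A. Wellner.
\emph{Weak Convergence and Empirical Processes}.
Springer, 1996.

\bibitem{Varadarajan}
V.S. Varadarajan.
On the convergence of sample probability distributions.
\emph{Sankhy\=a}, 19:23--26, 1958.

\bibitem{Varron}
D. Varron.
Some new almost sure results on the functional increments of the uniform empirical
process.
arXiv:1201.5516, 2012.

\bibitem{Varron2}
D. Varron.
The almost sure behavior of certain spatial repartitions of local empirical
processes indexed by functions.
arXiv:1106.0192, 2011.

\bibitem{Wschebor}
M. Wschebor.
Sur les accroissements du processus de Wiener.
\emph{C. R. Acad. Sci. Paris S\'er. I}, 315:1293--1296, 1992.

\end{thebibliography}

\end{document}
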